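\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathsf d}
\newcommand{\rv}{\overrightarrow}
\newcommand{\lv}{\overleftarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Newlander--Nirenberg for differentiable stacks]{The Newlander--Nirenberg theorem\\ for differentiable stacks}
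\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lang and Liu showed that on a quasi-Poisson groupoid the failure of the Jacobi identity for multiplicative forms is absorbed by tensors on the base manifold. We carry this mechanism over to complex geometry. We define quasi-complex structures on a Lie groupoid by explicit tensor equations, and prove that their gauge classes correspond bijectively to the holomorphic groupoids presenting the same stack. This answers a question of \'Alvarez and Cueca. We then prove that a higher differentiable stack of any level, endowed with a complex structure that is integrable up to coherent homotopy, underlies a holomorphic stack. The analytic input is a normal form for elliptic $L_\infty$-algebroids, which also gives a Newlander--Nirenberg theorem for singular involutive structures with finite resolutions.
\end{abstract}

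\maketitle
\tableofcontents

\section{Introduction}

By the Newlander--Nirenberg theorem \cite{NN}, a holomorphic Lie groupoid is a Lie groupoid with a multiplicative $(1,1)$-tensor $J$ such that $J^2=-\id$ and the Nijenhuis torsion $N_J$ vanishes; see \cite{LSX}. This description is not Morita invariant. For instance, the pair groupoid of an odd-dimensional manifold is equivalent to a point. So the classical theorem does not tell us which differentiable stacks are complex analytic. \'Alvarez and Cueca \cite[\S1.2]{AC} raised the problem of finding ``quasi-complex'' structures on Lie groupoids that represent complex structures on stacks. In the same place they proposed extending their theory to higher stacks.

Several earlier works come close to this problem. Bursztyn and Drummond \cite{BD} developed the Lie theory of multiplicative tensors, and Rodr\'iguez \cite{Ro} studied Morita equivalence of multiplicative Nijenhuis tensors. Crainic \cite{Cr} found that the symplectic groupoid of a generalized complex manifold carries a tensor $J$ for which $J^2+\id$ and $N_J$ are expressed by forms on the base. Using Bailey's local classification \cite{Ba}, Bailey and Gualtieri \cite{BG} proved that these particular groupoids are Morita equivalent to holomorphic ones. Weinstein \cite{We} proposed holomorphic stacks as the integrations of real analytic complex Lie algebroids, and Aguero \cite{Ag} split off the real directions of a smooth one. We treat arbitrary Lie groupoids and higher stacks, with no symplectic form and no assumption of analyticity.

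Our starting point is the work of Chen, Lang and Liu \cite{CLL} on quasi-Poisson groupoids, where $\frac12[P,P]=\rv\Phi-\lv\Phi$ and $[P,\rv\Phi]=0$ (see \cite{ILX,BCLX}). They observed that contractions and brackets of multiplicative tensors with invariant ones are again invariant. The defect $\Phi$ therefore descends to an operation on the base, the $3$-bracket of a weak Lie $2$-algebra, whose axioms can be checked on the groupoid. We treat the defects $J^2+\id$ and $N_J$ in the same way. They descend to the complex multiplication and the bracket of a complex Lie algebroid on the base.

\medskip
\emph{$\bullet$ Multiplicative and invariant tensors.}
Let $\G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, Lie algebroid $A=\ker s_*|_M$ and anchor $\rho$. We allow $\G$ to be non-Hausdorff, and manifolds may have components of different dimensions. A tensor $K:\otimes^kT\G\to T\G$ is \textbf{multiplicative} if it defines a groupoid morphism $\oplus^kT\G\to T\G$. It then covers a tensor $K_M$ on $M$. For $\omega:\otimes^kTM\to A$ put
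\[
\rv\omega(U_1,\dots,U_k)=R_{g*}\,\omega(t_*U_1,\dots,t_*U_k),\qquad
\lv\omega=-\mathrm{inv}_*\rv\omega,\qquad \delta\omega=\rv\omega-\lv\omega,
\]
where $U_i\in T_g\G$. The tensor $\delta\omega$ is multiplicative and covers $\rho\omega$.

\medskip
\emph{$\bullet$ Quasi-complex groupoids.}
We write $[\cdot,\cdot]$ also for the Fr\"olicher--Nijenhuis bracket, so that $N_J=\frac12[J,J]$. For commuting $(1,1)$-tensors $K$ and $J$, the following expression is a tensor:
\[
\langle K,J\rangle(U,V)=(\Lie_{KU}J)V-K[U,JV]+JK[U,V].
\]

\begin{definition}\label{def:qc}
A \textbf{quasi-complex structure} on $\G$ consists of a multiplicative $(1,1)$-tensor $J$ and forms $h\in\Omega^1(M,A)$, $\nu\in\Omega^2(M,A)$ such that
\begin{align*}
&\mathrm{(Q1)}\ \ J^2+\id=\delta h, &&\mathrm{(Q2)}\ \ N_J=\delta\nu,\\
&\mathrm{(Q3)}\ \ J\rv h=\rv hJ, &&\mathrm{(Q4)}\ \ \rv\nu(JU,V)+J\rv\nu(U,V)=\langle\rv h,J\rangle(U,V),\\
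&\mathrm{(Q5)}\ \ [\rv\nu,J]=0.
\end{align*}
\end{definition}

Conditions (Q2) and (Q5) are the analogues of the two quasi-Poisson axioms. Holomorphic groupoids are the case $h=\nu=0$.

\medskip
\emph{$\bullet$ The two main results.}
Theorem \ref{thm:main1} says that $\G$ is Morita equivalent to a holomorphic groupoid if and only if it admits a quasi-complex structure. More precisely, gauge classes of quasi-complex structures are in bijection with the holomorphic presentations of the stack $[M/\G]$.

On a higher stack the list (Q1)--(Q5) must be continued by further homotopies. We record them all at once in a sheaf of Dolbeault algebras, using the notion of derived foliation of To\"en and Vezzosi \cite{TV}. Theorem \ref{thm:main2} says that every geometric stack with such a complex structure underlies a holomorphic geometric stack of the same level.

\medskip
\emph{$\bullet$ Passing to $L_\infty$-algebroids.}
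On a chart of a higher stack, the bracket of $(0,1)$-vector fields satisfies the Jacobi identity only up to a $3$-bracket, as in \cite{CLL}. So we need a normal form for $L_\infty$-algebroids with arbitrary higher brackets (Theorem \ref{thm:nf}). Its proof adapts Malgrange's proof \cite{Ma} of the classical theorem. Linear precursors are due to Pali \cite{Pa} and Block \cite{Bl}.

\medskip
\emph{$\bullet$ Future work.}
For higher stacks we prove the implication from complex structures to holomorphic stacks, which is the one that needs analysis. We do not prove that this construction is an equivalence of $\infty$-categories. We also do not know whether the resolution hypothesis in Corollary \ref{cor:sing} can be dropped.

\medskip
\emph{$\bullet$ Structure of the paper.}
Section \ref{sec:pre} collects tensor identities and states the normal form. Sections \ref{sec:gpd} and \ref{sec:higher} prove the two main results and are independent of each other. Section \ref{sec:nf} proves the normal form.

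\section{Preliminaries on brackets and algebroids}\label{sec:pre}

\subsection{Identities for multiplicative $(1,1)$-tensors}
Put $[U,V]_J=[JU,V]+[U,JV]-J[U,V]$. For vector-valued forms $K$ of degree $1$ and $2$ respectively, one has \cite[\S8]{KMS}
\begin{align*}
[K,J](U,V)&=(\Lie_{KU}J)V-(\Lie_{KV}J)U-K[U,V]_J+JK[U,V],\\
[K,J](U,V,W)&=(\Lie_{K(U,V)}J)W+K([U,V]_J,W)-JK([U,V],W)+c.p.
\end{align*}
Every $(1,1)$-tensor satisfies $N_J(U,V)=(\Lie_{JU}J)V-J(\Lie_UJ)V$, as well as
\begin{equation}\label{eq:univ}
N_J(JU,V)+JN_J(U,V)=\langle J^2+\id,J\rangle(U,V),\qquad [N_J,J]=0.
\end{equation}

Now let $J$ be multiplicative. By \cite{BD}, $N_J$ is multiplicative, and there are a bundle map $J_A:A\to A$ and an operator $D:\Gamma(A)\to\Omega^1(M,A)$ with
\[
J\rv a=\rv{J_Aa},\qquad \Lie_{\rv a}J=\rv{Da}.
\]
The map $\omega\mapsto\rv\omega$ is injective. Moreover $\iota_{\rv a}\lv\omega=0$, $\Lie_{\rv a}\lv\omega=0$, and $\Lie_{\rv a}\rv\omega=\rv{\Lie_a\omega}$, where $\Lie_a$ acts by $[a,\cdot]$ on $A$ and by $[\rho a,\cdot]$ on $TM$. The usual rules for Lie derivatives give, for $a,a'\in\Gamma(A)$,
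\begin{gather}
\rho J_A=J_M\rho,\qquad \rho\circ Da=\Lie_{\rho a}J_M,\label{eq:im1}\\
D(fa)(X)=fDa(X)-(J_MX)(f)\,a+X(f)\,J_Aa,\label{eq:im2}\\
Da(\rho a')=[a,J_Aa']-J_A[a,a'],\qquad D[a,a']=\Lie_aDa'-\Lie_{a'}Da.\label{eq:im3}
\end{gather}
On $M$ we abbreviate $[X,Y]_{J_M}$ to $[X,Y]_J$. Evaluating on $t$-projectable vector fields, we find for $b\in\Omega^1(M,A)$ that $[\rv b,J]=\rv{[b,J]}$, where
\[
[b,J](X,Y):=D(bX)(Y)-D(bY)(X)-b[X,Y]_J+J_Ab[X,Y].
\]
The next lemma is our version of the descent argument of \cite{CLL}.

\begin{lemma}\label{lem:descent}
Suppose that $(J,h,\nu)$ satisfies {\rm(Q1)} and {\rm(Q2)}.
\begin{itemize}
\item[\rm(i)] We have
\begin{align}
J_M^2+\id&=\rho h,& N_{J_M}&=\rho\nu,\label{eq:a}\\
J_A^2+\id&=h\rho,& \nu(\rho a,X)&=D(J_Aa)(X)-J_ADa(X),\label{eq:b}\\
\Lie_ah&=Da\circ J_M+J_A\circ Da,& \Lie_a\nu&=[Da,J].\label{eq:c}
\end{align}
\item[\rm(ii)] The left side minus the right side of {\rm(Q$k$)} equals $\rv{\theta_k}$, and $\delta\theta_k=0$. Here $k=3,4,5$, we assume {\rm(Q3)} when $k=4$, and
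\begin{align*}
\theta_3&=J_Ah-hJ_M,\\
\theta_4(X,Y)&=\nu(J_MX,Y)+J_A\nu(X,Y)-D(hX)(Y)+h[X,J_MY]-J_Ah[X,Y],\\
\theta_5(X,Y,Z)&=D(\nu(X,Y))(Z)+\nu([X,Y]_J,Z)-J_A\nu([X,Y],Z)+c.p.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
The three lines of (i) follow from (Q1) and (Q2) by projecting along $t$, inserting $\rv a$, and applying $\Lie_{\rv a}$, respectively.

The formulas in (ii) follow by evaluation on $t$-projectable vector fields. Each defect is linear in $(\rv h,\rv\nu)$, and $\mathrm{inv}_*J=J$. So the same expression in $(\lv h,\lv\nu)$ equals $\lv{\theta_k}$. Thus $\delta\theta_k$ is this expression evaluated on $(J^2+\id,N_J)$. It vanishes by \eqref{eq:univ} and because $J$ commutes with $J^2$.
\end{proof}

\subsection{Elliptic $L_\infty$-algebroids}
By a \textbf{complex $L_\infty$-algebroid} on $M$ we mean an algebra $\cC=\Gamma(\Sym E)$ with a $\C$-linear derivation $Q$ of degree $1$ such that $Q^2=0$. Here $E$ is a graded complex vector bundle of finite rank in positive degrees. If $E$ lies in degree $1$, then $E^*$ is a complex Lie algebroid. If it lies in degrees $1$ and $2$, the sections of $E^*$ form a weak Lie $2$-algebra.

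The dual anchor $\varrho^*:T^*_\C M\to E^1$ is defined by $Qf=\varrho^*df$. We call $\cC$ \textbf{elliptic} at $p$ if $\ker\varrho_p^*$ meets its complex conjugate only in $0$.

\begin{theorem}\label{thm:nf}
Let $(\cC,Q)$ be elliptic at $p$. Near $p$ there are coordinates $(\tau,z)\in\mathbb R^k\times\C^n$ centered at $p$ and homogeneous elements $\eta^a\in\cC$ with the following properties.
\begin{itemize}
\item[\rm(i)] The elements $Q\tau^l$, $Q\bar z^j$, $\eta^a$ freely generate $\cC$ over the smooth functions.
\item[\rm(ii)] The elements $Qz^j$ and $Q\eta^a$ are polynomials in the $\eta$'s whose coefficients are holomorphic functions of $z$ alone, and $Qz^j$ vanishes at $p$.
\end{itemize}
\end{theorem}

\section{Quasi-complex structures on Lie groupoids}\label{sec:gpd}

\subsection{The complex Lie algebroid arising from a quasi-complex groupoid}
Given $(J,h,\nu)$, define on $L=A\oplus TM$ an endomorphism, an anchor and a skew-symmetric bracket by
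\begin{gather*}
I(a,X)=(J_Aa+hX,\,-\rho a-J_MX),\qquad \varrho(a,X)=\rho a+J_MX-iX,\\
[a,a']_L=[a,a'],\qquad [a,Y]_L=(Da(Y),\,[\rho a,Y]),\\
[X,Y]_L=\big(\nu(X,Y)-h[X,Y],\ [X,Y]_J+J_M[X,Y]\big).
\end{gather*}

\begin{proposition}\label{prop:L}
Assume {\rm(Q1)} and {\rm(Q2)}. Then $L$, with $i$ acting as $I$, is a complex Lie algebroid if and only if {\rm(Q3)--(Q5)} hold. In this case $L$ is elliptic.
\end{proposition}

\begin{proof}
By \eqref{eq:im1} and \eqref{eq:a}, $\varrho I=i\varrho$ and $\varrho$ preserves brackets. The $TM$-component of $u\in L$ is $-\operatorname{Im}\varrho(u)$. This gives ellipticity. It also shows that the bilinearity and Jacobi identities below need only be checked on $A$-components. We go through the axioms in turn.

\begin{itemize}
\item By \eqref{eq:im1}, \eqref{eq:a} and \eqref{eq:b}, $(I^2+\id)(a,X)=(\theta_3X,0)$. So $I^2=-\id$ is equivalent to (Q3), which we now assume.

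\item The Leibniz rule for real functions holds. Indeed, \eqref{eq:im2} and the definitions give
\[
[X,fv]_L=f[X,v]_L+(J_MX)(f)\,v-X(f)\,Iv,\qquad [a,fv]_L=f[a,v]_L+(\rho a)(f)\,v .
\]

\item Put $C(u,v)=[u,Iv]_L-I[u,v]_L$. Then
\begin{align*}
C(a,a')&=[a,J_Aa']-J_A[a,a']-Da(\rho a'),\\
C(a,Y)&=(\Lie_ah)(Y)-Da(J_MY)-J_ADa(Y),\\
C(X,a)&=\nu(\rho a,X)-D(J_Aa)(X)+J_ADa(X),\\
C(Y,X)&=\theta_4(X,Y).
\end{align*}
The first three vanish by \eqref{eq:im3}, \eqref{eq:c} and \eqref{eq:b}. So the bracket is $\C$-bilinear if and only if (Q4) holds, which we now assume.

\item The Jacobi identity for three sections of $A$ is clear, and for $(a,a',Y)$ it is the second equation of \eqref{eq:im3}. The $A$-component of $[a,[X,Y]_L]_L-[[a,X]_L,Y]_L-[X,[a,Y]_L]_L$ is
\begin{multline*}
(\Lie_a\nu)(X,Y)-(\Lie_ah)[X,Y]+Da\big([X,Y]_J+J_M[X,Y]\big)\\
-D(Da(X))(Y)+D(Da(Y))(X).
\end{multline*}
By \eqref{eq:c} this equals $(\Lie_a\nu-[Da,J])(X,Y)=0$.

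\item For three vector fields, write
\begin{equation}\label{eq:XY}
[X,Y]_L=\nu(X,Y)+[X,Y]_J-I[X,Y].
\end{equation}
Apply this twice, using $\C$-bilinearity and the identity $[[X,Y]_J,Z]+[[X,Y],Z]_J+c.p.=0$. The $A$-component of $[[X,Y]_L,Z]_L+c.p.$ is then $\theta_5(X,Y,Z)$. So this last case is equivalent to (Q5).\qedhere
\end{itemize}
\end{proof}

\subsection{Gauge transformations and Morita invariance}
For $b\in\Omega^1(M,A)$ define the \textbf{gauge transform} of $(J,h,\nu)$ by
\begin{gather*}
J'=J+\delta b,\qquad h'=h+J_Ab+bJ_M+b\rho b,\\
\nu'(X,Y)=\nu(X,Y)+[b,J](X,Y)+[bX,bY]-b[X,Y]_{\rho b}.
\end{gather*}

\begin{lemma}\label{lem:gauge}
The triple $(J',h',\nu')$ is a quasi-complex structure. The map $(a,X)\mapsto(a+bX,X)$ is an isomorphism of complex Lie algebroids $L'\to L$.
\end{lemma}

\begin{proof}
We have
\[
\rv{h'}=\rv h+J\rv b+\rv bJ+\rv b\,\rv b,\qquad \rv{\nu'}=\rv\nu+[\rv b,J]+\tfrac12[\rv b,\rv b].
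\]
The two products of $\rv b$ with $\lv b$ vanish. So does $[\rv b,\lv b]$, because right-invariant fields commute with left-invariant ones and annihilate forms pulled back by $s$, and symmetrically for $t$. Adding to the displayed formulas their images under $\mathrm{inv}_*$, we get (Q1) and (Q2).

Next, $J'_M=J_M+\rho b$, $J'_A=J_A+b\rho$ and $D'a=Da+\Lie_ab$. Substituting these shows that the stated map intertwines $I$, $\varrho$ and the brackets. Proposition \ref{prop:L} now gives (Q3)--(Q5).
\end{proof}

Thus a gauge transformation is a change of splitting of $-\operatorname{Im}\varrho:L\to TM$. Since $h$ and $\nu$ can be read off from $L$ and the splitting, gauge transformations form an action of the additive group $\Omega^1(M,A)$.

\begin{proposition}\label{prop:morita}
Let $M_1\subset M$ be an open and closed subset meeting every orbit, and let $\G_1=\G|_{M_1}$. Restriction is a bijection from gauge classes of quasi-complex structures on $\G$ to those on $\G_1$.
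\end{proposition}

\begin{proof}
Let $P=s^{-1}(M_1)$. Then $t:P\to M$ is a principal $\G_1$-bundle. Every element of $T\G$ has the form $U\cdot U'^{-1}$ with $U,U'\in TP$, uniquely up to the right action of $T\G_1$.

We first claim:
\begin{itemize}
\item[$(*)$] \emph{If $K$ is multiplicative and $K|_{\G_1}=\delta\omega_1$, then $K=\delta\omega$ for a unique extension $\omega$ of $\omega_1$.}
\end{itemize}
Extending $\omega_1$ by zero and subtracting, we may assume $\omega_1=0$. On $P$ the tensor $K$ then takes values in $\ker s_*$, and $K(U_1\cdot W_1,\dots,U_k\cdot W_k)=K(U_1,\dots,U_k)\cdot0$ for $W_j\in T\G_1$. Hence $K|_P=\rv\omega|_P$ for a unique $\omega$, and this $\omega$ vanishes on $M_1$. As $\lv\omega|_P=0$, the multiplicative tensor $K-\delta\omega$ vanishes on $P$, hence everywhere. This proves $(*)$.

\emph{Injectivity.} After a gauge transformation supported in $M_1$, we may assume that the two structures agree on $\G_1$. By $(*)$ their tensors $J$ differ by $\delta b$ with $b|_{M_1}=0$. After the gauge transformation by $b$ they have the same $J$. The uniqueness in $(*)$ shows that they also have the same $h$ and $\nu$.

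\emph{Surjectivity.} Let $(J,h,\nu)$ be given on $\G_1$. We look for an endomorphism $J_P$ of $TP$ with
\[
s_*J_P=J_{M_1}s_*,\qquad J_P(U\cdot W)=J_PU\cdot JW\quad(W\in T\G_1).
\]
Over $M_1$ take $J_P=J$. Elsewhere, let $\sigma:O\to P$ be a local section of $t$. Choose a bundle map $\kappa:TO\to\sigma^*TP$ with $s_*\kappa=J_{M_1}(s\sigma)_*$, and set $J_P(\sigma_*X\cdot W)=\kappa(X)\cdot JW$. The conditions on $J_P$ are affine, so a partition of unity on $M$ patches these local solutions.

The formula $J(U\cdot U'^{-1})=J_PU\cdot(J_PU')^{-1}$ now defines a multiplicative extension of $J$ to $\G$. By $(*)$, $h$ and $\nu$ extend so that (Q1) and (Q2) hold. By Lemma \ref{lem:descent}, $\delta\theta_k=0$, and $\theta_k$ vanishes on $M_1$. The uniqueness in $(*)$ gives $\theta_k=0$ for $k=3,4,5$ in turn.
\end{proof}

A Morita equivalence between $\G\rightrightarrows M$ and $\mathcal H\rightrightarrows N$ has a linking groupoid over $M\sqcup N$, in which both $M$ and $N$ meet every orbit. It therefore identifies the gauge classes on $\G$ with those on $\mathcal H$.

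\subsection{The holomorphic groupoid arising from a quasi-complex groupoid}
A \textbf{holomorphic presentation} of $\G$ is a holomorphic groupoid $\mathcal H$ together with a smooth Morita equivalence between $\G$ and $\mathcal H$. Two presentations are \textbf{equivalent} if the composite bibundle between $\mathcal H_1$ and $\mathcal H_2$ has a complex structure making it a holomorphic Morita equivalence. This means that their linking groupoid has a holomorphic structure extending the given ones.

\begin{theorem}\label{thm:main1}
Let $\G$ be a Lie groupoid. Transporting the structure $(J_{\mathcal H},0,0)$ from $\mathcal H$ to $\G$ defines a bijection from equivalence classes of holomorphic presentations of $\G$ to gauge classes of quasi-complex structures on $\G$. In particular, $\G$ is Morita equivalent to a holomorphic groupoid if and only if it admits a quasi-complex structure.
\end{theorem}

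\begin{proof}
Given two presentations, with bases $N_1$ and $N_2$, form the linking groupoid over $M\sqcup N_1\sqcup N_2$. By Proposition \ref{prop:morita}, they give the same class on $\G$ if and only if the part over $N_1\sqcup N_2$ has a quasi-complex structure restricting to $(J_{\mathcal H_1},0,0)$ and $(J_{\mathcal H_2},0,0)$. Such a structure has $h=\nu=0$, so it is a holomorphic structure. Hence the map is well defined and injective.

For surjectivity, let $(J,h,\nu)$ be given. Cover $M$ by countably many charts $O_\alpha=B_\alpha\times V_\alpha$ in which Theorem \ref{thm:nf} holds for $L$, with $B_\alpha\subset\mathbb R^k$ a ball and $V_\alpha\subset\C^n$. Put $O=\bigsqcup O_\alpha$ and $V=\bigsqcup\{0\}\times V_\alpha$. We write $\G[\,\cdot\,]$ for pullback groupoids. Since $O\to M$ is a local diffeomorphism, the structure pulls back to $\G[M\sqcup O]$. So we may replace $\G$ by $\G[O]$.

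Let $(T_l,E_j,K_a)$ be the frame of $L$ dual to $(Q\tau^l,Q\bar z^j,\eta^a)$. Then
\[
\varrho(T_l)=\partial_{\tau^l},\qquad\varrho(E_j)=\partial_{\bar z^j},\qquad[E_j,E_{j'}]_L=0.
\]
The anchor of $T_l$ is real, so $T_l\in\Gamma(A)$. Hence $V$ is transverse to the orbits and meets all of them.

The $E_j$ span a complex subalgebroid $L_0$, which $-\operatorname{Im}\varrho$ maps isomorphically onto the tangent distribution $\mathcal D$ of the slices $\tau=\mathrm{const}$. By Lemma \ref{lem:gauge} we may assume that the splitting $TO\subset L$ identifies $\mathcal D$ with $L_0$. Since $L_0$ is $I$-invariant, $J_M$ preserves $\mathcal D$ and $h|_{\mathcal D}=0$. Since $L_0$ is closed under the bracket, \eqref{eq:XY} gives $\nu|_{\wedge^2\mathcal D}=0$.

Pull the structure back to $\G[O\sqcup O]$. The submanifold $\G[O\sqcup V]$ is $J$-invariant, because its tangent spaces are defined by conditions on $s_*$ and $t_*$. The restriction of $J$ satisfies (Q1) and (Q2) with the forms equal to $h,\nu$ on $O$ and to $0$ on $V$. The tensors $\theta_k$ vanish on both parts. We obtain a quasi-complex structure on the linking groupoid of $\G[O]$ and $\mathcal H=\G[V]$, whose restriction to $\mathcal H$ has $J^2=-\id$ and $N_J=0$. So $\mathcal H$ is a holomorphic presentation inducing the given class.
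\end{proof}

\subsection{Two special cases}
\begin{example}\rm
On the pair groupoid of any manifold, $(J,h,\nu)=(0,\id,0)$ is a quasi-complex structure. Here $L\cong T_\C M$, and $V$ is discrete.
\end{example}

\begin{example}\label{ex:gerbe}\rm
Let $M$ be a complex manifold and $\G=M\times\C$ the trivial bundle of groups. Take the product complex structure $J$ and $h=0$. Here $\delta=0$. Condition (Q4) says that $\nu\in\Omega^{0,2}(M)$, and (Q5) says that $\bar\partial\nu=0$. A gauge transformation preserving $h=0$ has $b\in\Omega^{0,1}(M)$ and replaces $\nu$ by $\nu-2i\bar\partial b$. So a nonzero Dolbeault class cannot be removed on $\G$ itself. The Morita equivalence in Theorem \ref{thm:main1} is needed even when $J$ is already integrable.
\end{example}

\section{Complex structures on higher stacks}\label{sec:higher}

\subsection{Definitions and the statement}
A stack is a sheaf of spaces on the site of manifolds. Manifolds are called $(-1)$-geometric, and their atlases are the surjective submersions. A stack $X$ is \textbf{$n$-geometric} if it has an \textbf{atlas}. This is an effective epimorphism $U\to X$ from a manifold such that, for every manifold $S\to X$, the stack $S\times_XU$ is $(n-1)$-geometric and has an atlas mapping submersively to $S$. Submersions of geometric stacks are defined through atlases.

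Holomorphic geometric stacks are defined in the same way on the site of complex manifolds. The underlying smooth stack is given by the colimit-preserving extension $u$ of the forgetful functor.

For a point $x$ of $X$, let $\LL_xX$ be the homotopy limit of the spaces $T_p^*U\otimes\C$ over all germs $(U,p)\to(X,x)$. Suppose that a higher Lie groupoid $X_\bullet$ presents $X$. Its horn projections are submersions, so evaluation $X_\bullet(\text{germ})\to X_\bullet(\mathrm{pt})$ is a Kan fibration. Its fibre over $x$ is therefore the homotopy fibre, and $\LL_xX=\mathrm{Tot}(T_x^*X_\bullet\otimes\C)$. This is the usual complexified cotangent complex. We use the following standard facts; see \cite{Pr} and \cite[Ch.~5]{Nu}.

\begin{itemize}
\item[(G1)] Geometric stacks are presented by higher Lie groupoids. The $n$-geometric stacks are closed under pullback along submersions. A surjective submersion from a manifold to an $n$-geometric stack is an atlas.
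\item[(G2)] The complex $\LL_xX$ lies in degrees $\geqslant0$, and $\LL$ takes pullbacks along submersions to homotopy pushouts. A map $Y\to X$ sending $y$ to $x$ is a submersion near $y$ if and only if $H^0\LL_xX\to H^0\LL_yY$ is injective.
\end{itemize}

We work with sheaves of complete filtered complexes on the site of all manifolds over $X$. Tensor products are derived and completed, and equivalences are detected on $\gr$. Let $\Omega$ be the complex de Rham algebra with the filtration $F^p=\Omega^{\geqslant p}$, and put $\cO=\gr^0\Omega$. An $\cO$-module is \textbf{perfect} if it is locally equivalent to a bounded complex of finitely generated free modules.

\begin{definition}
A \textbf{foliation} on $X$ (cf.\ \cite{TV}) is a complete filtered commutative $\Omega$-algebra $\cA$ such that $\Sym_\cO(\gr^1\cA)\to\gr\cA$ is an equivalence and the conormal complex
\[
\cN=\mathrm{fib}\big(\Omega^1\to\gr^1\cA[1]\big)
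\]
is perfect. The map $\cN\to\Omega^1$ induces maps $\cN_x\to\LL_xX$. A \textbf{complex structure} on a geometric stack $X$ is a foliation such that
\[
\cN_x\oplus\overline{\cN_x}\longrightarrow\LL_xX
\]
is a quasi-isomorphism for every $x$. A \textbf{holomorphic map} $(Y,\cB)\to(X,\cA)$ is a map $f:Y\to X$ together with a map $f^*\cA\to\cB$ of filtered $\Omega$-algebras.
\end{definition}

The splitting of $\LL_xX$ plays the role of (Q1), and the algebra $\cA$ records integrability and all its coherences. A complex manifold $V$ has the complex structure $\cA_V=\Omega\otimes_{\Omega(V)}\Omega^{0,\bullet}(V)$, with $\cN=T^{*1,0}V$ and $\cA_V(V)\simeq\Omega^{0,\bullet}(V)$. Lemma \ref{lem:formal} shows that this embeds complex manifolds as a full subcategory. We may thus define a sheaf $X^\hol$ on complex manifolds by letting $X^\hol(S)$ be the space of holomorphic maps $(S,\cA_S)\to(X,\cA)$.

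\begin{theorem}\label{thm:main2}
Let $X$ be an $n$-geometric differentiable stack with a complex structure. Then $X^\hol$ is an $n$-geometric holomorphic stack, and the canonical map $u(X^\hol)\to X$ is an equivalence. Every holomorphic surjective submersion from a complex manifold to $X$ is an atlas of $X^\hol$.
\end{theorem}

\subsection{The $L_\infty$-algebroid of a chart}
Let $\cA$ be a foliation on a manifold $U$, and suppose that $\cN$ is represented by a bounded complex of finitely generated free modules. Then $\gr^p\cA$ is a bounded complex of finite sums of the acyclic sheaves $\Omega^q$. Comparing graded pieces gives
\begin{equation}\label{eq:affine}
\gr\cA(U)\simeq\Sym_{\cO(U)}\gr^1\cA(U),\qquad \cA\simeq\Omega\otimes_{\Omega(U)}\cA(U).
\end{equation}
So for a map $f:S\to U$, maps $f^*\cA\to\cB$ are the same as maps $\cA(U)\to\cB(S)$ of filtered $\Omega(U)$-algebras.

\begin{lemma}\label{lem:model}
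Let $\cA$ be a foliation on a manifold $U$, and let $p\in U$. Suppose that $H^{<0}\cN_p=0$ and that $H^0\cN_p\to T^*_pU\otimes\C$ is injective. After shrinking $U$, the filtered $\Omega(U)$-algebra $\cA(U)$ is equivalent to a complex $L_\infty$-algebroid $\cC$, filtered by the powers of $\cC^{>0}$, with $\ker\varrho_p^*=H^0\cN_p$.
\end{lemma}

\begin{proof}
Shrinking $U$, represent $\cN$ by a bounded free complex $(P,\ell)$ in degrees $\geqslant0$ with $\ell(p)=0$. We may assume that its map $\omega:P^0\to\Omega^1(U)$ is fibrewise injective. As we are in characteristic zero, we may represent $\cA(U)$ by a strict complete filtered commutative dg algebra $(B,d_B)$ under $\Omega(U)$. By the definition of $\cN$, there is a quasi-isomorphism
\[
\varphi_1:\big(\Omega^1(U)[-1]\oplus P,\ Q_0=\omega+\ell\big)\longrightarrow\gr^1B
\]
extending the given map on $\Omega^1(U)$.

Let $\widetilde\cC$ be the completion of $\Omega(U)\otimes_{\cO(U)}\Sym P$, with $P$ in weight $1$. We construct a differential $Q$ extending $d$ and a map of dg $\Omega(U)$-algebras $\varphi:\widetilde\cC\to B$. Both are determined by their values on a basis of $P$, where we start with $Q_0$ and a lift of $\varphi_1$. By \eqref{eq:affine}, $\gr\varphi$ is a quasi-isomorphism.

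Suppose that $Q^2$ and $e=d_B\varphi-\varphi Q$ send the basis into $F^w$, where $w\geqslant2$. Both vanish on $\Omega(U)$, so their leading terms are $\cO(U)$-linear maps $r:P\to\gr^w\widetilde\cC$ and $\bar e:P\to\gr^wB$. The identities $QQ^2=Q^2Q$ and $d_Be+eQ=-\varphi Q^2$ give
\[
Q_0r=r\ell,\qquad d_B\bar e+\bar e\ell=-\varphi r .
\]
So $(r,\bar e)$ is a cocycle in the acyclic complex $\mathrm{Hom}(P,\mathrm{cone}\,\gr^w\varphi)$. Hence there are maps $q$ and $\psi$ of weight $w$ with
\[
r=-Q_0q-q\ell,\qquad \bar e=-d_B\psi+\psi\ell+\varphi q .
\]
Adding lifts of $q$ and $\psi$ to $Q$ and $\varphi$ on the basis moves both errors into $F^{w+1}$. In the limit we obtain an equivalence $\varphi:\widetilde\cC\to B$.

Let $n_\alpha$ be a basis of $P^0$. Since $\omega$ is fibrewise injective, the elements $n_\alpha$ and $Qn_\alpha$ are part of a system of free generators of $\widetilde\cC$ over $\cO(U)$. The quotient $\cC$ by the closed dg ideal that they generate is thus free on generators of positive degree. The map $\widetilde\cC\to\cC$ is a quasi-isomorphism on $\gr$. Finally, $\cC^1=(\Omega^1(U)\oplus P^1)/(\omega+\ell)P^0$ and $\ell(p)=0$, so $\ker\varrho^*_p=\omega(P^0_p)$.
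\end{proof}

\begin{proposition}\label{prop:chart}
If $X$ has a complex structure, then there is a holomorphic surjective submersion $V\to X$ from a complex manifold.
\end{proposition}

\begin{proof}
Take an atlas $U\to X$ and a point $p\in U$ over $x$. By (G2), $\cN_x$ has no negative cohomology, and $H^0\cN_x\oplus\overline{H^0\cN_x}=H^0\LL_xX$ injects into $T_p^*U\otimes\C$. So Lemma \ref{lem:model} applies near $p$ and gives an $L_\infty$-algebroid $\cC$ that is elliptic at $p$.

Choose $(\tau,z,\eta)$ by Theorem \ref{thm:nf}, and put $V_p=\{\tau=0\}$. Restriction of functions, together with
\[
Q\tau^l\mapsto0,\qquad Q\bar z^j\mapsto d\bar z^j,\qquad\eta^a\mapsto0,
\]
defines an algebra map $\cC\to\Omega^{0,\bullet}(V_p)$. It commutes with the differentials by Theorem \ref{thm:nf}(ii), and it is filtered because it preserves degrees. By \eqref{eq:affine}, it makes $V_p\to X$ holomorphic.

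The space $H^0\cN_x=\ker\varrho_p^*$ is spanned by the $dz^j$. Hence $H^0\LL_xX$ is spanned by the $dz^j$ and $d\bar z^j$, and it injects into $T_p^*V_p\otimes\C$. By (G2), $V_p\to X$ is a submersion after shrinking. The points of $U$ that are equivalent in $X$ to a point of $V_p$ form an open set. Countably many of these sets cover $U$, and we let $V$ be the disjoint union of the corresponding $V_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

\begin{lemma}\label{lem:formal}~
\begin{itemize}
\item[\rm(i)] For a smooth map $f:S\to V$ of complex manifolds, the space of maps $f^*\cA_V\to\cA_S$ is contractible if $f$ is holomorphic in the usual sense, and empty otherwise.
\item[\rm(ii)] A holomorphic map whose underlying map of stacks is an equivalence is an equivalence.
\item[\rm(iii)] Let $(Y_j,\cB_j)\to(X,\cA)$, $j=1,2$, be holomorphic maps, one of which is a submersion. Then $Z=Y_1\times_XY_2$ has a complex structure that makes it their fibre product.
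\end{itemize}
\end{lemma}

\begin{proof}
(i) These spaces form a sheaf on $S$, so we may assume $V\subset\C^m$. Then $\Omega^{0,\bullet}(V)$ is equivalent to the algebra obtained from $\Omega(V)$ by freely adjoining in $F^1$ null-homotopies of the cocycles $dz^j$. So our space is the space of null-homotopies of the cocycles $\bar\partial(z^j\circ f)$ in $\Omega^{0,\geqslant1}(S)$. This complex vanishes in degrees $\leqslant0$, and the claim follows.

(ii) The induced map $\cN_x\to\cN'_x$ becomes a quasi-isomorphism after adding its conjugate, so it is one itself. By perfectness $\cN\simeq\cN'$. Hence the map of algebras is an equivalence on $\gr^1$, and thus on $\gr$.

(iii) Restrict the three algebras to $Z$ and put $\cB=\cB_1\otimes_\cA\cB_2$. Then $\gr\cB$ is the symmetric algebra on the pushout of the three modules $\gr^1$. The conormal complex is the pushout of the three conormal complexes, so it is perfect. By (G2), $\cB$ is a complex structure. The universal property follows from those of $Z$ and of the tensor product.
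\end{proof}

We prove Theorem \ref{thm:main2} by induction on $n$.

Let $n=-1$, so that $X$ is a manifold. Apply the proof of Proposition \ref{prop:chart} with $U=X$. The forms $dz^j,d\bar z^j$ span $T_p^*X\otimes\C$, so each $V_p$ is open in $X$. By Lemma \ref{lem:formal}(ii), $\cA|_{V_p}\simeq\cA_{V_p}$. By Lemma \ref{lem:formal}(i), these charts make $X$ a complex manifold that represents $X^\hol$. All assertions follow.

Let $n\geqslant0$, and let $V\to X$ be a holomorphic surjective submersion from a complex manifold. One exists by Proposition \ref{prop:chart}. For a complex manifold $S\to X^\hol$, the stack $Z=S\times_XV$ is $(n-1)$-geometric by (G1). By Lemma \ref{lem:formal}(iii) it has a complex structure with
\[
Z^\hol=S\times_{X^\hol}V .
\]
By induction and Proposition \ref{prop:chart}, $Z^\hol$ is $(n-1)$-geometric and has an atlas $W$ that is also an atlas of $Z$. The map $W\to S$ is holomorphic and a surjective submersion, so it has local holomorphic sections. Hence $V\to X^\hol$ is an effective epimorphism and an atlas, and $X^\hol$ is $n$-geometric.

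Finally, let $V_\bullet$ be the \v Cech nerve of $V\to X$. Each $V_k$ is $(n-1)$-geometric and has a complex structure, and $V_\bullet^\hol$ is the \v Cech nerve of $V\to X^\hol$. By induction,
\[
u(X^\hol)\simeq\operatorname{colim}u(V_k^\hol)\simeq\operatorname{colim}V_k\simeq X .
\]
This proves the theorem.\qed

\begin{example}\rm
The following is the higher analogue of Example \ref{ex:gerbe}. Let $M$ be a complex manifold, $m\geqslant1$, and $X=M\times B^m\C$. The tautological class $c$ of degree $m$ in $\cO$ has a boundary $dc$ of degree $m+1$ in $F^1\Omega$. Given a $\bar\partial$-closed form $\nu\in\Omega^{0,m+1}(M)$, adjoin to $\cA_M$ a null-homotopy $\eta$ of $dc-\nu$ in $F^1$. This is a complex structure with $\cN=T^{*1,0}M\oplus\cO[-m]$.

On the chart $M\to X$ it gives the $L_\infty$-algebroid $\Omega^{0,\bullet}(M)[\eta]$ with $Q\eta=-\nu$. For $m=2$ its sections form a weak Lie $2$-algebra whose $3$-bracket is $\nu$, up to sign. The stack $X^\hol$ is the holomorphic higher gerbe of $\bar\partial$-primitives of $\nu$.
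\end{example}

\section{The normal form of an elliptic $L_\infty$-algebroid}\label{sec:nf}

We prove Theorem \ref{thm:nf} in three steps. As in \cite{Ma}, we first fix a gauge in which the structure functions are real analytic.

By ellipticity there are coordinates $(\tau,z)$ centered at $p$ such that the $dz^j$ span $\ker\varrho_p^*$. Write $y=(y^1,\dots,y^m)=(\tau,\bar z)$ and $\theta^\alpha=Qy^\alpha$. The $\theta^\alpha$ are independent at $p$, so they can be completed by homogeneous elements $\eta^a$, of degrees $d_a$, to a system of free generators. We call $(z,\eta)$ an \textbf{adapted system}. The functions $\tau$ remain fixed throughout.

Let $\Lambda$ be the free graded commutative $\C$-algebra on the symbols $\theta^\alpha,\eta^a$. It is finite-dimensional in each degree. An adapted system identifies $\cC$ near $p$ with the $\Lambda$-valued functions of $(\tau,z)$. With summation over repeated indices,
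\[
Q=\dd+\mathcal V,\qquad \dd=\theta^\alpha\partial_{y^\alpha},\qquad \mathcal V=\mu^j\partial_{z^j}+c^a\partial_{\eta^a},
\]
where $\mu^j=Qz^j$, $c^a=Q\eta^a$ and $\mu(p)=0$. Put $\dd^*=-\sum_\alpha\partial_{\theta^\alpha}\partial_{\bar y^\alpha}$. Then
\[
\dd\dd^*+\dd^*\dd=\Box:=-\sum_l\partial_{\tau^l}^2-\sum_j\partial_{z^j}\partial_{\bar z^j}
\]
is a scalar elliptic operator with constant coefficients.

\subsection{Fixing the gauge}
\begin{lemma}\label{lem:coulomb}
There is an adapted system with $\dd^*\mu^j=0$ and $\dd\dd^*c^a=0$.
\end{lemma}

\begin{proof}
Fix an adapted system $v_0=(z_0,\eta_0)$, with coordinates $x=(\tau,z_0)$, and mark its data with the index $0$. Through $v_0$, regard a second system $v=(z,\eta)$ as a function of $x$ with values in $\C^n\oplus\bigoplus_a\Lambda^{d_a}$. If $v$ has the same $1$-jet at $p$ as $v_0$, it is adapted. Let $u^a$ be the $\Lambda^{d_a-1}$-valued function $\dd_0^*\eta^a$. We solve
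\begin{equation}\label{eq:gaugefix}
\dd^*\mu^j=0,\qquad \dd^*c^a+\dd u^a=0,
\end{equation}
where $\mu,c,\dd,\dd^*$ refer to $v$. This suffices, because $\dd^2=0$.

The values of $\mu$, $c$ and $u$ at $x$ are smooth functions of $x$ and of the $1$-jet of $v$ at $x$. The same holds for the coefficients that express $\dd$ and $\dd^*$ in the coordinates $x$. So \eqref{eq:gaugefix} is a quasilinear second order system $\mathcal E(x,j^2v)=0$, with as many equations as unknowns.

To find its principal part at $p$, let $v=v_0+(w,\zeta)$ with $(w,\zeta)=O(|x|^2)$. The change of generators is $\id+O(|x|)$, and its linear term involves only the first derivatives $\nabla w$. Since $\mu_0(p)=0$, we have, modulo $O(|x|^2)$,
\[
\mu=\mu_0+\dd_0w,\qquad c=c_0+\dd_0\zeta+R(\nabla w),\qquad u=u_0+\dd_0^*\zeta,
\]
where $R$ is a constant real-linear map. At $p$ the operators $\dd,\dd^*$ agree with $\dd_0,\dd_0^*$. The principal part is therefore
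\[
\mathcal P(w,\zeta)=\big(\Box w,\ \Box\zeta+\dd_0^*R(\nabla w)\big).
\]
It is triangular with diagonal $\Box$, hence elliptic. For the same reason, we can add a homogeneous quadratic polynomial to $v_0$ to get a function $v_1$ that satisfies \eqref{eq:gaugefix} at $p$.

On the closed unit ball, $\mathcal P$ has a bounded right inverse $\mathcal S:C^{0,1/2}\to C^{2,1/2}$ whose values have zero $1$-jet at the origin. To construct it, solve the Dirichlet problem first for $w$ and then for $\zeta$, and subtract the affine Taylor polynomial. Put
\[
v(x)=v_1(x)+\varepsilon^2(\mathcal Sf)(x/\varepsilon).
\]
On the ball of radius $\varepsilon$, the system becomes $\Psi(\varepsilon,f)=0$, where
\[
\Psi(\varepsilon,f)(x)=\mathcal E\big(\varepsilon x,\ v_1(\varepsilon x)+\varepsilon^2\mathcal Sf,\ \nabla v_1(\varepsilon x)+\varepsilon\nabla\mathcal Sf,\ \nabla^2v_1(\varepsilon x)+\nabla^2\mathcal Sf\big).
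\]
This is a $C^1$ map from a neighborhood of $(0,0)$ in $\mathbb R\times C^{0,1/2}$ to $C^{0,1/2}$, and $\Psi(0,f)=f$. The implicit function theorem gives a solution for small $\varepsilon>0$. It has the same $1$-jet at $p$ as $v_0$, and it is smooth near $p$ by Schauder regularity.
\end{proof}

\subsection{Analyticity}
Work in the system given by Lemma \ref{lem:coulomb}. The equation $Q^2=0$ says that $\dd\mu^j+\mathcal V\mu^j=0$ and $\dd c^a+\mathcal Vc^a=0$. Applying $\dd^*$ and using the gauge conditions, we obtain
\[
\Box\mu^j+\dd^*(\mathcal V\mu^j)=0,\qquad \Box c^a+\dd^*(\mathcal Vc^a)=0 .
\]
This is a determined system for $(\mu,c)$, polynomial in their derivatives with respect to $(\tau,z,\bar z)$. Its principal part is $\Box+O(|\mu|)$, so it is elliptic near $p$. Smooth solutions of analytic elliptic systems are real analytic \cite{Mo}.

Hence $\mu$ and $c$ extend to holomorphic functions of independent variables $(y,z)\in\C^m\times\C^n$ near $0$. The formula $Q=\dd+\mathcal V$ defines a differential on the holomorphic $\Lambda$-valued germs, since $Q^2=0$ persists by analytic continuation. Restriction to the real locus is a map of dg algebras to the germs of $\cC$ at $p$.

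\subsection{Splitting off the variables $y$}
The last step is a holomorphic and graded form of the splitting theorem for Lie algebroids \cite{Fe}. In the holomorphic algebra put $\iota=\partial_{\theta^1}$ and
\[
\Lie=[Q,\iota]=\partial_{y^1}+(\iota\mu^j)\partial_{z^j}+(\iota c^a)\partial_{\eta^a}.
\]
This derivation has degree $0$ and commutes with $Q$ and $\iota$. Its underlying vector field is transverse to $\{y^1=0\}$. By the theory of holomorphic ordinary differential equations, there are unique $Z^j$ and $H^a$ with
\[
\Lie Z^j=0,\qquad\Lie H^a=0,\qquad (Z,H)=(z,\eta)\ \text{ on }\{y^1=0\}.
\]
The element $\iota H^a$ is killed by $\Lie$ and vanishes on $\{y^1=0\}$, so it is zero.

In the coordinates $(y,Z)$ and the generators $(\theta,H)$, we therefore have $\Lie=\partial_{y^1}$ and $\iota=\partial_{\theta^1}$. Both derivations kill $QZ^j$ and $QH^a$, because $\Lie Q=Q\Lie$ and $\iota Q=\Lie-Q\iota$. So the new structure functions involve neither $y^1$ nor $\theta^1$. Since $\mu(0)=0$, we also have $dZ=dz$, $H=\eta$ and $QZ=0$ at the origin.

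Repeat this for $y^2,\dots,y^m$, each time in the subalgebra that does not involve the variables already removed. We end with $Z$ and $H$ such that $QZ$ and $QH$ are polynomials in $H$ with coefficients holomorphic in $Z$. Now restrict to the real locus. Since $dZ=dz$ and $H=\eta$ at $p$, the functions $(\tau,Z)$ are coordinates and $(Q\tau,Q\bar Z,H)$ are free generators. This proves Theorem \ref{thm:nf}.\qed

\subsection{Singular involutive structures}
\begin{corollary}\label{cor:sing}
Let $\mathcal F\subset\Gamma(T_\C U)$ be a $C^\infty(U,\C)$-submodule that is closed under the Lie bracket and satisfies $\mathcal F+\overline{\mathcal F}=\Gamma(T_\C U)$. Suppose that $\mathcal F$ has a finite resolution by finitely generated free modules. Then near each point there are coordinates $(\tau,z)$ in which $\mathcal F$ is generated by the $\partial_{\tau^l}$, the $\partial_{\bar z^j}$, and finitely many holomorphic vector fields in $z$.
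\end{corollary}

\begin{proof}
By Laurent-Gengoux and Louis \cite{LL}, every free resolution of a Lie--Rinehart algebra in characteristic zero carries an $L_\infty$-algebroid structure whose anchor is induced by the augmentation. Dualizing our resolution gives an elliptic complex $L_\infty$-algebroid whose anchor has image $\mathcal F$. Apply Theorem \ref{thm:nf}, and take the anchors of the frame dual to the generators of degree $1$.
\end{proof}

\end{document}
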